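# Cluster algebras and the spins of framed BPS states

Claude

*Autonomous unpublished manuscript*

## 1. Where spin meets the cluster algebra

A loop operator of a four-dimensional $\mathcal N=2$ theory can be expanded in the quantum $y$-variables of a BPS quiver. When the quiver mutates, the expansion is conjugated by a quantum dilogarithm. Yamazaki [Y], following Gaiotto, Moore and Neitzke [GMN], explains how this identifies the algebra of loop operators with a quantum cluster algebra.

Physics predicts more than the algebra. The coefficients count framed BPS states, which form multiplets of the rotation group. With $t=q^{1/2}$, the **strong positivity conjecture** of [GMN] says that each coefficient is a sum of the characters

$$\chi_m=t^{m-1}+t^{m-3}+\dots+t^{1-m}.$$

Such a polynomial is said to be of **Lefschetz type**. This is more than being positive and symmetric, as $t^2+t^{-2}$ shows.

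For a general quiver, the mathematical counterparts of loop operators are the **quantum theta functions**. Davison and Mandel proved that their coefficients are positive and symmetric. The main conjecture of their paper is that the coefficients are of Lefschetz type [DM, Conjecture 1.4]. This was known for cluster monomials in cluster charts [D1] and for acyclic quivers [DM]. It is still listed as open in the 2026 survey [D2].

We prove the conjecture for all quivers, in a stronger form that includes a nonabelian flavor symmetry. Fix a complex reductive group $G$, possibly trivial. Call an index **effective** if it is the character of a finite-dimensional representation of $SL_2\times G$, with zero allowed. The other terms in the following statement are defined in §§2–3.

**Theorem 1.** *Consider any quiver without loops or 2-cycles, and suppose that the initial indices $\Omega^*_\gamma$ are effective. Then:*

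*(a) every BPS index $\Omega_\gamma(x)$ of the scattering diagram is effective, and so is $\Omega_\gamma(x)-\Omega^*_\gamma$;*

*(b) every coefficient of every quantum theta function, at every generic point, is effective.*

The Davison–Mandel conjecture is part (b) with $G$ trivial and one hypermultiplet at each node.

The proof in [DM] splits an index into its monomials, which breaks up the spin multiplets. We keep each multiplet whole and show that wall-crossing acts on it by Schur functors (Theorem 2). The multiplicities of these functors are intersection cohomology groups of projective toric varieties, so they form spin multiplets too.

## 2. Charges and halos

Let $\Gamma$ be a lattice with a rational skew-symmetric pairing. Let $\gamma_1,\dots,\gamma_n\in\Gamma$ be the nodes of the quiver $b_{ij}=\langle\gamma_i,\gamma_j\rangle$. We assume that

$$\text{the linear forms }\langle\gamma_i,\cdot\rangle\text{ are integral on }\Gamma\text{ and linearly independent.}\tag{1}$$

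This does not restrict the quiver, since it can always be arranged by adding dual charges (principal coefficients).

Let $\Gamma_+$ be the set of nonzero sums $\gamma=\sum n_i\gamma_i$ with $n_i\in\mathbb N$. The **degree** of such a charge is $|\gamma|=\sum n_i$. The **quantum torus** has the product

$$Y_\gamma Y_{\gamma'}=t^{\langle\gamma,\gamma'\rangle}Y_{\gamma+\gamma'}.$$

We complete it with respect to the degree, and adjoin a root of $t$ if the pairing requires one.

A graded representation $V=\bigoplus V^m$ of $G$, bounded below and with finite-dimensional pieces, has the character

$$\operatorname{ch}V=\sum_m t^m\operatorname{tr}(g|V^m)\in\mathbb K:=R(G)_{\mathbb Q}((t)),$$

where $R(G)$ is the representation ring. We use the following conventions.

- Representations of $SL_2\times G$ are graded by the $SL_2$ weight. The $m$-dimensional irreducible $L_m$ of $SL_2$ has character $\chi_m$.
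- Shifts satisfy $\operatorname{ch}V[1]=t^{-1}\operatorname{ch}V$.
- Permutations of graded tensor factors carry Koszul signs, and $\operatorname{Sym}$ uses these signs. The symbols $S^j$ and $\Lambda^j$ denote ordinary symmetric and exterior powers.
- Cohomology has complex coefficients, and $\mathsf H=H^*(B\mathbb C^*)$. Thus $\operatorname{ch}\mathsf H=(1-t^2)^{-1}$.

For $\Omega\in\mathbb K$, define the **quantum dilogarithm**

$$\Psi(\Omega;x)=\exp\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,\frac{\psi_j\Omega}{t^{-j}-t^{j}}\,x^j,\qquad \psi_j\big(t^m\varphi(g)\big)=(-1)^{m(j-1)}t^{mj}\varphi(g^j).$$

It turns sums of indices into products. Its linear term is $\Omega x/(t^{-1}-t)$, so every series in $1+x\mathbb K[[x]]$ is uniquely a product $\prod_j\Psi(\Omega_j;x^j)$. Comparing logarithms gives

$$\begin{aligned}\Psi(\operatorname{ch}V;x)&=\prod_m\prod_{k\ge0}\det\big(1+(-1)^mt^{m+2k+1}gx\,\big|\,V^m\big)^{(-1)^m}\\&=\sum_{j\ge0}\operatorname{ch}\operatorname{Sym}^j\big(\mathsf H\otimes V[-1]\big)\,x^j.\end{aligned}\tag{2}$$

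In particular, $\Psi(1;x)=\prod_{k\ge0}(1+q^{k+1/2}x)$ is the function $\Psi_q(x)$ of [Y].

Conjugation by $\Psi$ surrounds a charge with a **halo**. The resulting formula is well known [DeMo, GMN, DM], and we only add $G$ to it.

**Lemma 1.** *Let $V=V_{\rm ev}\oplus V_{\rm odd}$ be a representation of $SL_2\times G$, split by the parity of the weight. Let $f=\Psi(\operatorname{ch}V;Y_\gamma)$, and let $\langle\gamma,p\rangle=\epsilon\ell$ with $\epsilon=\pm1$ and $\ell>0$. Then*

$$f^{-\epsilon}Y_pf^{\epsilon}=\sum_{a,b\ge0}\operatorname{ch}\big(\Lambda^a(L_\ell\otimes V_{\rm ev})\otimes S^b(L_\ell\otimes V_{\rm odd})\big)\,Y_{p+(a+b)\gamma}.$$

*In particular, all the coefficients are effective.*

*Proof.* We have $Y_\gamma Y_p=t^{2\epsilon\ell}Y_pY_\gamma$ and $Y_pY_{j\gamma}=t^{-\epsilon\ell j}Y_{p+j\gamma}$. So, for either sign, the coefficient of $Y_{p+j\gamma}$ is the coefficient of $x^j$ in

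$$\frac{\Psi(\operatorname{ch}V;t^{-\ell}x)}{\Psi(\operatorname{ch}V;t^{\ell}x)}=\prod_m\prod_{k=0}^{\ell-1}\det\big(1+(-1)^mt^{m+2k+1-\ell}gx\,\big|\,V^m\big)^{(-1)^m}.$$

The numbers $2k+1-\ell$ are the weights of $L_\ell$. ∎

## 3. Walls and loop operators

We recall scattering diagrams and theta functions from [KS, GHKK, DM].

For $\gamma\in\Gamma_+$, put $\gamma^\perp=\{x\in\Gamma_{\mathbb R}:\langle\gamma,x\rangle=0\}$. By (1), this hyperplane determines the ray of $\gamma$. A **wall** consists of:

- a charge $\gamma$ that is primitive in $\Gamma_+$;
- a closed convex rational polyhedral cone $\mathfrak d$ spanning $\gamma^\perp$;
- a series $f\in1+Y_\gamma\mathbb K[[Y_\gamma]]$.

The wall is **incoming** if $\gamma\in\mathfrak d$. A **scattering diagram** is a collection of walls of which only finitely many are nontrivial up to any given degree.

A path crossing walls transversally defines a product $f_1^{\epsilon_1}f_2^{\epsilon_2}\cdots$, written from left to right in the order of crossing. Here $\epsilon=+1$ if $\langle\gamma,\cdot\rangle$ decreases at the crossing, and $\epsilon=-1$ otherwise. The diagram is **consistent** if this product depends only on the endpoints of the path.

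Choose **initial indices** $\Omega^*_\gamma\in\mathbb K$ for $\gamma\in\Gamma_+$. There is a consistent diagram made of the full hyperplanes $(\gamma^\perp,\Psi(\Omega_\gamma^*;Y_\gamma))$ and of further walls that are not incoming. It is unique up to changes that preserve all path-ordered products [KS; GHKK, §1; DM, §2]. The **quantum cluster scattering diagram** is the case

$$\Omega^*_{\gamma_i}=1,\qquad \Omega^*_\gamma=0\ \text{ for all other }\gamma.\tag{3}$$

(Some references use the inverse wall functions and the opposite order of composition. The normalization is fixed by Lemma 1: an initial wall of (3) produces the quantum binomial coefficients.)

A point of $\Gamma_{\mathbb R}$ is **generic** if it lies on no rational hyperplane. A point of $\gamma^\perp$ is generic if it lies on no other rational hyperplane. For primitive $\gamma$ and generic $x\in\gamma^\perp$, write the product of the functions on all walls through $x$ as

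$$f_x=\prod_{j\ge1}\Psi\big(\Omega_{j\gamma}(x);Y_{j\gamma}\big).\tag{4}$$

This defines the **BPS indices**.

A **broken line** with initial charge $p\ne0$ is a piecewise linear path with finitely many segments, coming from infinity and ending at a generic point $u$. Each segment carries a monomial $cY_{p'}$ and has velocity $-p'$. The first segment carries $Y_p$. The line can bend only where it crosses a wall, at a generic point $x\in\gamma^\perp$. There $cY_{p'}$ is replaced by one term of

$$f_x^{-\epsilon}\,cY_{p'}\,f_x^{\epsilon},\qquad \epsilon=\operatorname{sgn}\langle\gamma,p'\rangle.$$

The **theta function** $\vartheta_p(u)$ is the sum of the final monomials of all these lines, and $\vartheta_0=1$. Only finitely many broken lines contribute to each coefficient.

Sums and products of effective indices are effective. Lemma 1 and (4) therefore show that part (a) of Theorem 1 implies part (b). This reduction is the one used in [GHKK, DM]. It remains to prove (a).

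## 4. From BPS particles to toric varieties

We begin with a single scattering. Let $E$ be a plane spanned by elements of $\Gamma_+$, on which the pairing is nondegenerate. Choose a rational linear form $\theta$ on $E$ such that

$$\langle\delta,\delta'\rangle=\theta(\delta)|\delta'|-\theta(\delta')|\delta|.$$

The **slope** of $\delta\in E\cap\Gamma_+$ is $\mu(\delta)=\theta(\delta)/|\delta|$. Thus $\langle\delta,\delta'\rangle>0$ exactly when $\mu(\delta)>\mu(\delta')$.

Fix $\delta_1,\dots,\delta_N\in E\cap\Gamma_+$. Let $Q$ be the quiver with $a_{ij}=\max(\langle\delta_i,\delta_j\rangle,0)$ arrows from $i$ to $j$. Arrows strictly lower the slope, so $Q$ is acyclic, whatever the original BPS quiver was. For $d,e\in\mathbb N^N$, put

$$\delta(d)=\sum d_i\delta_i,\qquad \#d=\sum d_i,\qquad a(d,e)=\sum a_{ij}d_ie_j,\qquad r(d)=a(d,d).$$

Then

$$a(d,e)-a(e,d)=\langle\delta(d),\delta(e)\rangle.\tag{5}$$

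The slope of $d$ means the slope of $\delta(d)$.

Following Manschot, Pioline and Sen [MPS] and Mozgovoy and Reineke [MoR], we give each particle its own node. The quiver $Q(d)$ has $d_i$ vertices of type $i$. It has $a_{ij}$ arrows from each vertex of type $i$ to each vertex of type $j$. Its representations with a line at every vertex form the space $R_d=\mathbb C^{r(d)}$, with gauge group $T_d=(\mathbb C^*)^{\#d}$.

A representation is **semistable** if no subrepresentation has larger slope. It is **stable** if every proper nonzero subrepresentation has smaller slope. Let

$$M_d=R_d^{ss}/\!/T_d.$$

The group $\mathfrak S_d=\prod_i\mathfrak S_{d_i}$ permutes vertices of the same type, and so acts on all these spaces. Define graded $\mathfrak S_d$-representations

$$A_d=H^*_{T_d}(R_d^{ss})[r(d)],\qquad P_d=IH^*(M_d)[r(d)-\#d+1],$$

with the convention that $P_d=0$ if $R_d$ has no stable point.

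**Lemma 2.** *The space $P_d$ is a representation of $SL_2\times\mathfrak S_d$ whose weight grading is the cohomological grading.*

*Proof.* Suppose there is a stable point. By King's construction [K],

$$M_d=\operatorname{Proj}\bigoplus_{m\ge0}\mathbb C[R_d]^{T_d,\kappa^m},$$

where the character $\kappa$ has weight $\langle\delta(d),\delta_i\rangle$ at each vertex of type $i$. The degree zero part of this ring is $\mathbb C$, because $Q(d)$ is acyclic. So $M_d$ is an irreducible projective variety. Its dimension is $r(d)-\#d+1$, because $T_d/\mathbb C^*$ acts freely on the stable locus.

The character $\kappa$ is $\mathfrak S_d$-invariant, so $M_d$ has an $\mathfrak S_d$-invariant ample class $\eta$. The hard Lefschetz theorem for intersection cohomology [BBD] says that $\eta^k:P_d^{-k}\to P_d^k$ is an isomorphism for all $k\ge0$. The primitive subspaces $\ker(\eta^{k+1}|P_d^{-k})$ are preserved by $\mathfrak S_d$. Hence

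$$P_d\cong\bigoplus_{k\ge0}L_{k+1}\otimes\ker(\eta^{k+1}|P_d^{-k})$$

as graded $\mathfrak S_d$-representations. ∎

In [MoR] the stability condition is perturbed so that the moduli space becomes smooth. We cannot do this, because the perturbation generally breaks $\mathfrak S_d$.

## 5. Exchanging identical particles

We need two identities that keep track of the action of $\mathfrak S_d$. They are most easily written with Joyal's species [J].

A **species** is a family $F=(F_d)_{d\in\mathbb N^N}$ of graded $\mathfrak S_d$-representations. The product of two species is

$$(F\otimes F')_d=\bigoplus_{e+e'=d}\operatorname{Ind}_{\mathfrak S_e\times\mathfrak S_{e'}}^{\mathfrak S_d}(F_e\otimes F'_{e'}).$$

Equivalently, one sums over all ways of dividing the vertices of $Q(d)$ into two labeled subsets. Exchanging the subsets, with the Koszul sign, makes the product symmetric. This defines $\operatorname{Sym}F$ whenever $F_0=0$.

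The first identity is the Harder–Narasimhan recursion. Its numerical form, without the group action, is in [MoR].

**Lemma 3.** *As graded $\mathfrak S_d$-representations,*

$$\mathsf H^{\otimes\#d}[r(d)]\cong\bigoplus\operatorname{Ind}_{\mathfrak S_{d^1}\times\dots\times\mathfrak S_{d^s}}^{\mathfrak S_d}\big(A_{d^1}\otimes\dots\otimes A_{d^s}\big)\Big[-\sum_{k<l}\langle\delta(d^k),\delta(d^l)\rangle\Big].$$

*The sum is over decompositions $d=d^1+\dots+d^s$ into nonzero vectors of strictly decreasing slope.*

*Proof.* The left side is $H^*_{T_d}(R_d)[r(d)]$. The Harder–Narasimhan filtration of a point of $R_d$ is an ordered partition $(B_1,\dots,B_s)$ of the vertices, whose types $d^1,\dots,d^s$ have decreasing slopes. The stratum of a given partition is described by three conditions:

- the restriction to each block is semistable;
- the arrows from $B_k$ to $B_l$ vanish for $k<l$;
- the arrows from $B_l$ to $B_k$ are arbitrary for $k<l$.

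The stratum is therefore smooth, of codimension $c=\sum_{k<l}a(d^k,d^l)$, and retracts equivariantly onto $\prod_kR^{ss}_{d^k}$.

The subtorus $(\mathbb C^*)^s$ that scales the blocks fixes this product and has only nonzero weights on the normal bundle. So the equivariant Euler class of the normal bundle is not a zero divisor [AB, §13].

Now add the strata in an order compatible with their closures, adding all strata of one type $(d^1,\dots,d^s)$ at once. By the previous paragraph, the Gysin sequences break into short exact sequences. They are $\mathfrak S_d$-equivariant, since the group preserves complex orientations, and they split because the group is finite.

The strata of one type are permuted transitively, with stabilizer $\prod_k\mathfrak S_{d^k}$. They contribute the induced representation of $\bigotimes_kH^*_{T_{d^k}}(R^{ss}_{d^k})[-2c]$ to $H^*_{T_d}(R_d)$. Finally, (5) gives

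$$r(d)-2c=\sum_kr(d^k)-\sum_{k<l}\langle\delta(d^k),\delta(d^l)\rangle.\qquad∎$$

The second identity expresses $A_d$ through the spaces $P_e$. It rests on the **relative integrality theorem** of Davison and Meinhardt [DMe, Theorem A], which refines a theorem of Meinhardt and Reineke [MeR]. We need it only for zero potential, and only for the underlying constructible complexes.

The statement is as follows. Take a finite quiver, with loops allowed, and a slope stability condition. Assume that the antisymmetrized Euler form vanishes on dimension vectors of slope $\mu$. Let $\pi:\mathfrak M_d\to\mathcal M_d$ be the map from the stack of semistable representations to its coarse moduli space. Let $\mathcal{IC}_d$ be the perverse intersection complex of $\mathcal M_d$ if a stable representation exists, and zero otherwise. Then

$$\bigoplus_dR\pi_*\mathbb C_{\mathfrak M_d}[\dim\mathfrak M_d]\cong\operatorname{Sym}\Big(\bigoplus_{d\ne0}\mathsf H[-1]\otimes\mathcal{IC}_d\Big).\tag{6}$$

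Here $d$ is zero or has slope $\mu$, and $\operatorname{Sym}$ refers to convolution along the direct sum map.

In [DMe] the left side is written as the sum of its shifted perverse cohomology sheaves. The two forms agree by the decomposition theorem, because in any fixed range of degrees $\pi$ can be replaced by a proper map from a smooth framed moduli space [DMe, §4].

Formula (6) does not mention permutations of vertices. We recover them as monodromy, by adding a loop at each node of $Q$ and letting its eigenvalues move. The device comes from Springer theory. A related use of Weyl group actions for quivers appears in [HLV].

**Lemma 4.** *Let $A^\mu$ be the species formed by $A_0=\mathbb C$ and the $A_d$ of slope $\mu$. Then*

$$A^\mu\cong\operatorname{Sym}\Big(\bigoplus_{d\ne0,\ \mu(d)=\mu}\mathsf H\otimes P_d[\#d-1]\Big).$$

*Proof.* Let $Q^\circ$ be $Q$ with one loop added at each vertex. By (5), its antisymmetrized Euler form vanishes on vectors of equal slope, so (6) applies. The loops cancel the dimension of the gauge group, so $\dim\mathfrak M_d=r(d)$.

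The eigenvalues of the loops define maps

$$h:\mathcal M_d\longrightarrow X_d:=\prod_i\mathbb C^{d_i}/\mathfrak S_{d_i}.$$

They take direct sums to unions of multisets. By the Künneth formula, $Rh_*$ commutes with convolution and with $\operatorname{Sym}$. We apply it to (6).

Let $X_d^\circ\subset X_d$ be the locus where each loop has distinct eigenvalues. Ordering the eigenvalues gives a connected Galois cover $\widetilde X_d\to X_d^\circ$ with group $\mathfrak S_d$. Consider complexes $K$ on $\bigsqcup_dX_d$ whose cohomology sheaves become constant on each $\widetilde X_d$. Such a complex defines a species

$$\sigma(K)_d=\bigoplus_mH^0(\widetilde X_d,\mathcal H^mK)[-m].$$

Under the union map $X_e\times X_{e'}\to X_{e+e'}$, the preimage of $X^\circ_{e+e'}$ is $\widetilde X_{e+e'}/(\mathfrak S_e\times\mathfrak S_{e'})$. It lies inside $X_e^\circ\times X_{e'}^\circ$. Its fibers are the ways of dividing the eigenvalues into two subsets. Hence $\sigma$ takes convolution to the product of species, compatibly with the exchange of factors. In particular, $\sigma$ commutes with $\operatorname{Sym}$.

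It remains to compute $\sigma$ on the terms of (6). Over $X_d^\circ$, the loops split a representation into eigenlines, and every subrepresentation is a sum of these lines. Once the eigenvalues are ordered, the remaining data form a point of $[R_d/T_d]$, with the same notions of stability and semistability. Therefore

$$\mathfrak M_d|_{X_d^\circ}=\big[(\widetilde X_d\times R_d^{ss})/(T_d\rtimes\mathfrak S_d)\big],\qquad \mathcal M_d|_{X_d^\circ}=(\widetilde X_d\times M_d)/\mathfrak S_d.$$

The stable locus for $Q^\circ$ is open in a vector space. If it is nonempty, it meets the preimage of $X_d^\circ$. So it is nonempty exactly when $R_d$ has a stable point.

In that case, the pullback of $\mathcal{IC}_d$ to $\widetilde X_d\times M_d$ is the pullback of the intersection complex of $M_d$, shifted by $[\#d]$. Its $\mathfrak S_d$-structure is the natural one. This can be checked on the smooth locus, where $\mathcal{IC}_d$ is a shifted constant sheaf. In all cases we obtain

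$$\sigma\big(Rh_*R\pi_*\mathbb C[r(d)]\big)=A_d,\qquad \sigma(Rh_*\mathcal{IC}_d)=P_d[\#d].$$

Substituting these into (6) proves the lemma. ∎

## 6. Wall-crossing for representations

We now give the particle of charge $\delta_i$ a space of internal states $V_i$, a finite-dimensional representation of $SL_2\times G$. Put $V^{\otimes d}=\bigotimes_iV_i^{\otimes d_i}$, on which $\mathfrak S_d$ acts with Koszul signs. Let $\operatorname{sgn}$ be the product of the sign characters of the groups $\mathfrak S_{d_i}$. Define the space of **bound states**

$$W_d=\big(P_d\otimes\operatorname{sgn}\otimes V^{\otimes d}\big)^{\mathfrak S_d}.\tag{7}$$

**Theorem 2.** *Each $W_d$ is a finite-dimensional representation of $SL_2\times G$, and*

$$\prod_i^{\nearrow}\Psi(\operatorname{ch}V_i;Y_{\delta_i})=\prod_{d\ne0}^{\searrow}\Psi(\operatorname{ch}W_d;Y_{\delta(d)}).\tag{8}$$

*From left to right, the slopes increase in the first product and decrease in the second. Factors of equal slope commute.*

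*Proof.* The parity of a vector in $V_i$ is determined by the action of the central element $-1\in SL_2$. So $SL_2\times G$ preserves parity, and its action on $V^{\otimes d}$ commutes with the signed permutations. Let $SL_2$ also act on $P_d$, as in Lemma 2. The diagonal action commutes with $\mathfrak S_d$ and therefore preserves (7). Its weight grading is the total grading. This proves the first assertion.

For (8), put $U_i=V_i[-1]$. To a species $F$ assign the series

$$Z(F)=\sum_d\operatorname{ch}\big(F_d\otimes U^{\otimes d}\big)^{\mathfrak S_d}\;Y_{\delta(d)}.$$

By Frobenius reciprocity, the functor $F\mapsto\bigoplus_d(F_d\otimes U^{\otimes d})^{\mathfrak S_d}$ takes products of species to tensor products of graded spaces. It respects the exchange of factors, so it commutes with $\operatorname{Sym}$.

In order of increasing slope, $\prod_iY_{d_i\delta_i}=t^{-r(d)}Y_{\delta(d)}$. By (2), the left side of (8) is therefore

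$$\sum_dt^{-r(d)}\prod_i\operatorname{ch}\operatorname{Sym}^{d_i}(\mathsf H\otimes U_i)\;Y_{\delta(d)}=Z\Big(\big(\mathsf H^{\otimes\#d}[r(d)]\big)_d\Big).$$

Apply Lemma 3. The shift in that lemma supplies exactly the power of $t$ in

$$Y_{\delta(d^1)}\cdots Y_{\delta(d^s)}=t^{\sum_{k<l}\langle\delta(d^k),\delta(d^l)\rangle}Y_{\delta(d)}.$$

So the left side of (8) equals $\prod_\mu^{\searrow}Z(A^\mu)$.

Shifting each tensor factor by one changes the permutation action by the sign:

$$U^{\otimes d}\cong\operatorname{sgn}\otimes V^{\otimes d}[-\#d].$$

It follows that

$$\big(\mathsf H\otimes P_d[\#d-1]\otimes U^{\otimes d}\big)^{\mathfrak S_d}\cong\mathsf H\otimes W_d[-1].$$

Charges of equal slope have zero pairing. Lemma 4 and (2) now give

$$Z(A^\mu)=\prod_{\mu(d)=\mu}\Psi(\operatorname{ch}W_d;Y_{\delta(d)}),$$

which proves (8). ∎

Two familiar cases illustrate (7). Take two charges with $\langle\delta_1,\delta_2\rangle=\ell>0$.

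For $d=(k,1)$ we have $M_d=(\mathbb P^{\ell-1})^k$. If $V_1$ is even, then $W_d=\Lambda^k(L_\ell\otimes V_1)\otimes V_2$. If $V_1$ is odd, then $W_d=S^k(L_\ell\otimes V_1)\otimes V_2$. These are the halos of Lemma 1.

For $\ell=1$ and $d=(2,2)$, the semi-invariants are generated by the two perfect matchings of $Q(d)$, so $M_d=\mathbb P^1$. For even $V_1$ and $V_2$ we get $W_d=L_2\otimes\Lambda^2V_1\otimes\Lambda^2V_2$. When $V_1$ and $V_2$ are flavor doublets, this is the W boson of the $SU(2)$ theory with two flavors.

## 7. Back along the attractor flow

To pass from one scattering to the whole diagram, we follow the **attractor flow** $x+s\gamma$, as in [DeMo, KS].

*Proof of Theorem 1.* By §3 it suffices to prove (a). We use induction on $k=|\gamma|$ and discard all terms of degree greater than $k$. The diagram is then finite.

Let $\mathcal J$ be the finite set of rational subspaces of codimension two consisting of:

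- the spans of the facets of walls;
- the intersections $\delta^\perp\cap\delta'^\perp$ for nonproportional $\delta,\delta'\in\Gamma_+$ of degree at most $k$.

Away from these subspaces, each index $\Omega_\delta$ with $|\delta|\le k$ extends to a locally constant function on $\delta^\perp$.

Fix a generic $x\in\gamma^\perp$ and consider the ray $x+s\gamma$, $s\ge0$. It stays in $\gamma^\perp$. If it meets a rational subspace $J$, then $x\in J+\mathbb R\gamma$. By genericity, the ray therefore meets no rational subspace of codimension three or more. For the same reason it meets no rational subspace of codimension two that contains $\gamma$.

So the ray meets the members of $\mathcal J$ at finitely many points. Each such point $y$ lies in exactly one $J\in\mathcal J$, and $\gamma\notin J$. Near $y$, every wall through $y$ is a hyperplane containing $J$ or a half-hyperplane bounded by $J$.

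A closed cone that contains $x+s\gamma$ for arbitrarily large $s$ contains $\gamma$. Hence only incoming walls contain the far end of the ray, and

$$\Omega_\gamma(x+s\gamma)=\Omega^*_\gamma\qquad(s\gg0).\tag{9}$$

It remains to show that the index gains an effective term whenever $s$ decreases through one of the points $y$. Put

$$\Gamma_J=\{\delta\in\Gamma_+:J\subset\delta^\perp\}.$$

Suppose first that all elements of $\Gamma_J$ are proportional to $\gamma$. A small loop around $J$ then crosses only $\gamma^\perp$, once in each direction. By consistency, $\Omega_\gamma$ does not jump.

Otherwise (1) shows that $\Gamma_J$ spans a plane $E$ with $J=E^\perp$. Since $\gamma\in E$ and $\gamma\notin J$, the pairing on $E$ is nondegenerate. In the slice $y+E$, the walls of charge $\delta$ near $y$ lie on the two rays $y\pm\mathbb R_{\ge0}\delta$. Call their indices $\Omega^\pm_\delta$.

Choose a small $w\in E$ with $\langle\delta,w\rangle>0$ for all $\delta\in\Gamma_J$. This is possible because the degree is a linear form on $E$. Go from $y+w$ to $y-w$ along each of the two half-circles. Every crossing has $\epsilon=+1$.

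One half-circle crosses the rays $y+\mathbb R_{>0}\delta$. When it reaches the ray of $\delta'$, the walls still ahead are those with $\langle\delta,\delta'\rangle>0$, that is, those of larger slope. The other half-circle crosses the rays $y-\mathbb R_{>0}\delta$ in the opposite order. Consistency gives

$$\prod_{\delta\in\Gamma_J}^{\nearrow}\Psi(\Omega^+_\delta;Y_\delta)=\prod_{\delta\in\Gamma_J}^{\searrow}\Psi(\Omega^-_\delta;Y_\delta).\tag{10}$$

Let $\delta_1,\dots,\delta_N$ be the elements of $\Gamma_J$ of degree less than $k$. The list is empty when $k=1$. By induction, $\Omega^+_{\delta_i}=\operatorname{ch}V_i$ for representations $V_i$ of $SL_2\times G$.

The factors of degree $k$ in (10) are central in our truncation. Move them aside and apply Theorem 2 to the remaining factors on the left. Both sides are then ordered by decreasing slope. Such a factorization is unique, because the coefficient of $Y_\delta$ is $\Omega_\delta/(t^{-1}-t)$ plus terms involving only indices of lower degree. Comparing the factors of charge $\gamma$ gives

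$$\Omega^-_\gamma=\Omega^+_\gamma+\sum_{\delta(d)=\gamma}\operatorname{ch}W_d.\tag{11}$$

The sum is finite and effective.

By (9) and (11), $\Omega_\gamma(x)-\Omega^*_\gamma$ is a finite sum of effective terms. Since $\Omega_\gamma^*$ is effective, so is $\Omega_\gamma(x)$. This completes the induction. ∎

## 8. Quivers, surfaces and flavors

We first specialize to the cluster case (3), with $G$ trivial.

For a quantum cluster $\mathcal A$-algebra, $\Gamma$ is the lattice of exponents with its compatible form, and the $\gamma_i$ are the exponents of the mutable $y$-variables. The compatibility condition gives (1), so Theorem 1 applies directly.

The theta functions of the $\mathcal X$-algebra are theta functions of the $\mathcal A$-algebra with principal coefficients, under a monomial embedding of quantum tori [DM, §1.1]. Their coefficients are therefore among those just treated. (A generic point of the smaller $\mathcal X$-space may lie on walls of the larger diagram. Those walls commute with the $\mathcal X$-torus, so to any fixed degree the point can be replaced by a nearby generic one.) We have proved [DM, Conjecture 1.4].

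**Corollary 1.** *For every skew-symmetric quantum cluster $\mathcal A$- or $\mathcal X$-algebra, the coefficients of every quantum theta function are of Lefschetz type in every chart of the scattering atlas.*

Next consider the theories of type $A_1$ on a marked surface, which are the main example in [Y]. Their quivers come from ideal triangulations and are usually not mutation equivalent to acyclic ones.

Allegretti and Kim [AK] used the Bonahon–Wong quantum trace to attach an operator to each integral lamination. Mandel and Qin [MQ] proved that these operators are the quantum theta functions of the $\mathcal X$-algebra. They also proved that quantum bracelets are theta functions of the $\mathcal A$-algebra, apart from those containing a notched arc on a once-punctured torus. Corollary 1 then gives the following.

**Corollary 2.** *In the coordinates of any ideal triangulation, the coefficients of the Allegretti–Kim operators are of Lefschetz type. The same holds for quantum bracelets, with the exception just noted.*

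Positivity of the Allegretti–Kim coefficients was proved in [CKKO]. Corollary 2 adds the monotonicity predicted by rotational symmetry, which Neitzke and Yan recorded as unproved [NY, §1.5.4].

Finally, take $G=\prod_iGL(n_i)$ and place a spinless fundamental multiplet at each node:

$$\Omega^*_{\gamma_i}=z_{i,1}+\dots+z_{i,n_i}.$$

At $t=1$ the initial walls act through the exchange polynomials $\prod_a(1+z_{i,a}Y_{\gamma_i})$ of a generalized cluster algebra. Formulas (7) and (11) and Lemma 1 produce only polynomial representations of $G$, whose irreducible characters are products of Schur polynomials $s_\lambda$.

**Corollary 3.** *For these initial indices, every BPS index and every theta function coefficient is a nonnegative integer combination of the products*

$$\chi_m(t)\prod_is_{\lambda_i}(z_{i,1},\dots,z_{i,n_i}).$$

At $t=1$, Burcroff, Lee and Mou [BLM] proved that theta functions are positive in the coefficients of the exchange polynomials, which is stronger than Schur positivity there. The new content of Corollary 3 is the joint decomposition under spin and flavor.

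## 9. Beyond characters

Theorem 1 reduces strong positivity throughout a scattering diagram to strong positivity of its initial data. For a cluster algebra these data are single hypermultiplets, so nothing remains to be checked.

The theorem concerns indices defined by wall-crossing. Their identification with the protected spin characters of a given field theory is a physical input. We have not proved the stronger no-exotics conjecture of [GMN], which says that $SU(2)_R$ acts trivially on the states themselves. Skew-symmetrizable exchange matrices also lie outside our argument.

The proof does construct a representation for each index, by iterating (7) along the attractor flow. It would be interesting to identify these spaces with the BPS Hilbert spaces, and to lift the product of loop operators to maps between them.
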